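\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\bD}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The optimal class of weights in a priori estimates for elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an elliptic problem of order $2m$ in a bounded domain, with boundary operators of orders $m_j$. Let $\kappa=2m-1-\max m_j$ and let $d$ be the distance to the boundary. For every normal system of boundary conditions we prove that the a priori estimate in $W^{2m,p}_w$ holds if and only if $wd^{-\kappa}$ is an $A_p$ weight for the measure $d^\kappa\,dx$.

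Without normality the condition is still sufficient, and we find the sharp dependence of the constant on the weight. The condition is necessary exactly when, at each boundary point, some boundary operator of maximal order is noncharacteristic. In particular we decide, for each problem, whether the Muckenhoupt condition is necessary, which answers a question of Cejas and Dur\'an.
\end{abstract}

\section{Introduction}

This paper is concerned with the weights for which the Agmon--Douglis--Nirenberg estimate remains valid. In a bounded domain $\Omega\subset\R^n$, $n\ge2$, we study
\begin{equation}\label{problem}
\begin{aligned}
\cL u&:=\sum_{|\alpha|\le 2m}a_\alpha D^\alpha u=f &&\text{in }\Omega,\\
\cB_ju&:=\sum_{|\alpha|\le m_j}b_{j\alpha}D^\alpha u=0 &&\text{on }\partial\Omega,\quad 1\le j\le m,
\end{aligned}
\end{equation}
where $m_j\le 2m-1$ and the problem is elliptic in the sense of \cite{ADN} and uniquely solvable. Fix $1<p<\infty$ and put $p'=p/(p-1)$. A weight is a function $w\in L^1_{loc}(\Omega)$ which is positive almost everywhere, and $L^p_w(\Omega)$, $W^{2m,p}_w(\Omega)$ are the Lebesgue and Sobolev spaces for the measure $w\,dx$. We call $w$ \emph{admissible} if
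\begin{equation}\label{apriori}
\|u\|_{W^{2m,p}_w(\Omega)}\le C\|f\|_{L^p_w(\Omega)}
\end{equation}
for all bounded $f$ with compact support in $\Omega$.

Cejas and Dur\'an \cite{CD}, extending \cite{DST1,DST2}, proved that the weights in the Muckenhoupt class $A_p$ are admissible. They asked whether the converse holds. For the Dirichlet problem for $(-\Delta)^m$ they showed that admissible weights lie in the local class $A_p^{loc}(\Omega)$ of \cite{HSV}.

The answer depends on the boundary conditions. Write $d(x)=\dist(x,\partial\Omega)$ and
$$
\kappa_j=2m-1-m_j,\qquad \kappa=\min_j\kappa_j .
$$
For $E\subset\R^n$ put
$$
w(E)=\int_{E\cap\Omega}w,\qquad \mu(E)=\int_{E\cap\Omega}d^{\kappa},\qquad
\sigma(E)=\int_{E\cap\Omega}d^{\kappa p'}w^{1-p'} .
$$
We say that $w\in A_{p,\kappa}$ if
\begin{equation}\label{class}
[w]_{p,\kappa}:=\sup_B\frac{w(B)\,\sigma(B)^{p-1}}{\mu(B)^p}<\infty ,
\end{equation}
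where $B$ runs over the balls centered in $\overline\Omega$. This says that $wd^{-\kappa}$ is an $A_p$ weight with respect to $\mu$. Thus $A_{p,0}$ is the Muckenhoupt class relative to $\Omega$. Since $\mu(B)$ is comparable to $|B\cap\Omega|\sup_{B\cap\Omega}d^\kappa$, the classes increase with $\kappa$, and $[w]_{p,\kappa}\le C[w]_{A_p}$. They increase strictly, because $d^a\in A_{p,\kappa}$ exactly when $-1<a<(\kappa+1)p-1$. Finally, with $\nu$ the outer normal, let
$$
\beta(z)=\sum_{j:\,\kappa_j=\kappa}\Big|\sum_{|\alpha|=m_j}b_{j\alpha}(z)\nu(z)^\alpha\Big|,\qquad z\in\partial\Omega .
$$
So $\beta(z)>0$ means that some boundary operator of maximal order is noncharacteristic at $z$.

We prove in Theorem \ref{sufficient} that, for every problem \eqref{problem},
$$
\|u\|_{W^{2m,p}_w(\Omega)}\le C\,[w]_{p,\kappa}^{\max\{1,\frac1{p-1}\}}\|f\|_{L^p_w(\Omega)},
$$
and that the exponent is optimal. In Theorem \ref{necessary} we prove that, if $\beta$ has no zeros, then
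$$
w\ \text{is admissible}\quad\Longleftrightarrow\quad w\in A_{p,\kappa},
$$
and that this equivalence is false whenever $\beta$ has a zero. For a normal system of boundary operators $\beta$ has no zeros. Hence the admissible weights form the class $A_{p,m}$ for Dirichlet conditions, $A_{p,1}$ for Navier conditions, and $A_{p,0}$ for second order Neumann, Robin and regular oblique derivative problems. In general, the Muckenhoupt condition is necessary if and only if at each boundary point some $\cB_j$ contains the normal derivative of order $2m-1$. When $\beta$ has zeros we obtain necessary conditions, but not a complete description of the admissible weights; see Remark \ref{last}.

For the second order Dirichlet problem it was already known that $A_p$ is not necessary. The weights $d^a$ with $p-1<a<2p-1$ appear in the work of Krylov \cite{Kr} and of Lindemulder and Veraar \cite{LV}. The closest result to ours is due to Dong and Phan \cite{DP}. For second order equations with a parameter in a half space, with Dirichlet condition, they proved the sufficiency of the half space version of $A_{p,1}$; see also the discussion of extrapolation in \cite{LV}. For general boundary conditions, Hummel and Lindemulder \cite{HL} treated the weights $d^a$ in Besov and Triebel--Lizorkin spaces, where the threshold $(\kappa+1)p-1$ also occurs. Outside the $A_p$ range those spaces differ from the Sobolev spaces. The coefficients allowed in \cite{DP}, and in the $A_p$ theory of Dong and Kim \cite{DK}, are rougher than ours. To our knowledge, the sufficiency of \eqref{class} for general problems, the sharp constant and the necessity of \eqref{class} are new.

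The proofs rest on upper and lower bounds for the Green function $G(x,y)$. They show that it vanishes to order $\kappa$ as $y$ approaches the boundary, and to no higher order where $\beta>0$. Which higher order problems have kernels vanishing at the boundary is a question raised in \cite{LV}. For Dirichlet conditions, upper bounds of this kind are in \cite{DS} and, for second order equations with nonsmooth coefficients, in \cite{CDKK}. We derive our bounds from the estimates of \cite{ADN}, and so we need less smoothness than \cite{CD}.

The letters $C,c$ stand for positive constants that may vary from one occurrence to the next, and $X\sim Y$ means $cY\le X\le CY$.

\section{Estimates for the Green function}

We assume throughout that, for some $0<\theta<1$,
\begin{equation}\label{smooth}
\partial\Omega\in C^{2m,\theta},\qquad a_\alpha\in C^{0,\theta}(\overline\Omega),\qquad b_{j\alpha}\in C^{2m-m_j,\theta}(\overline\Omega).
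\end{equation}
The coefficients may be complex. The operator $\cL$ is uniformly elliptic, and the root condition and the complementing condition of \cite{ADN} hold. We also assume unique solvability, which in \cite{CD} is implicit in the use of the Green function: for $1<q<\infty$ and $f\in L^q(\Omega)$, problem \eqref{problem} has exactly one solution $Sf\in W^{2m,q}(\Omega)$. We write
$$
\bD v=(D^\gamma v)_{|\gamma|\le 2m},\qquad Tf=\bD Sf,\qquad \Omega(x,r)=\Omega\cap B(x,r).
$$
By \cite[Theorem 15.2]{ADN} and uniqueness, if $v\in W^{2m,q}(\Omega)$ and $\cB_jv=g_j$ on $\partial\Omega$, then
\begin{equation}\label{adn}
\|\bD v\|_{L^q(\Omega)}\le C\Big(\|\cL v\|_{L^q(\Omega)}+\sum_j\|g_j\|_{W^{2m-m_j,q}(\Omega)}\Big).
\end{equation}

Let $B_r=B(0,r)$ and $B_r^+=B_r\cap\R^n_+$. We fix $\zeta\in C_0^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and put $\zeta_r=\zeta(\cdot/r)$ and $N=2m+1$.

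Given $z\in\partial\Omega$, a rigid motion takes $z$ to $0$ and $\Omega$, locally, to $\{x_n>\psi(x')\}$ with $\nabla\psi(0)=0$. The \emph{chart at $z$} is given by the coordinates $(x',x_n-\psi(x'))$. It has Jacobian one, it preserves the regularity \eqref{smooth} of the coefficients, and it covers $B_{2R}^+$ with $R$ independent of $z$. In a chart, $\cB_j^0$ denotes the principal part of $\cB_j$ frozen at $0$, and $\cL^0$ the principal part of $\cL$ frozen at a specified point $\delta e_n$, $0\le\delta\le R$. For $R$ small, these half space problems form a compact family satisfying the conditions of \cite{ADN}.

We use the following facts from \cite[\S\S2--4, 14]{ADN}, with constants uniform in this family. There are a fundamental solution $\Gamma$ of $\cL^0$ and Poisson kernels $P_j$, smooth away from the origin in $\R^n$ and $\overline{\R^n_+}$ respectively, such that
\begin{equation}\label{kernels}
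|\nabla^k\Gamma(x)|\le C|x|^{2m-n-k}\lambda(|x|),\qquad
|\nabla^kP_j(x)|\le C|x|^{2m-n-k-\kappa_j}\lambda(|x|),
\end{equation}
where $\lambda(s)=1+|\log s|$. When the exponent is negative, the derivative is homogeneous of that degree and $\lambda$ can be dropped. In $\R^n_+$ the $P_j$ and their derivatives depend continuously on the coefficients. For $\varphi\in C_0^\infty(\R^{n-1})$, the convolution $V=P_j*\varphi$ in $x'$ satisfies $\cL^0V=0$, and $\cB_i^0V=\delta_{ij}\varphi$ on $x_n=0$. It is smooth up to the boundary, with local bounds in terms of the derivatives and the support of $\varphi$. If $g\in W^{2m-m_j,q}(\R^n_+)$ has bounded support, the same equations hold for its trace, and
\begin{equation}\label{poisson}
\|\nabla^{2m}(P_j*g)\|_{L^q(\R^n_+)}\le C\|\nabla^{2m-m_j}g\|_{L^q(\R^n_+)}.
\end{equation}

We first put the Schauder estimates in a convenient form. Let
$$
|g|_{k;x,r}=\sum_{i\le k}r^{i-k}\sup_{\Omega(x,r)}|\nabla^ig|+r^\theta[\nabla^kg]_{\theta;\Omega(x,r)},
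$$
where $[\,\cdot\,]_\theta$ is the H\"older seminorm.

\begin{lemma}\label{schauder}
Let $1<q<\infty$, $x\in\overline\Omega$ and $r\le\diam\Omega$. If $v\in W^{2m,q}(\Omega(x,2r))$ and $\cB_jv=g_j$ on $\partial\Omega\cap B(x,2r)$, then $|\bD v|_{0;x,r}\le CJ$, where
$$
J=r^{-n/q}\|\bD v\|_{L^q(\Omega(x,2r))}+|\cL v|_{0;x,2r}+\sum_j|g_j|_{2m-m_j;x,2r}.
$$
\end{lemma}

\begin{proof}
By a covering argument it suffices to treat interior balls and half balls in a chart. We consider $B_{2r}^+$; the interior case is the same without boundary terms. Let $Y$ be the polynomial of degree less than $2m$ such that the derivatives of $\tilde v=v-Y$ of order less than $2m$ have mean zero on $B_{2r}^+$. All derivatives of $Y$ are bounded there by $CJ$, and Poincar\'e's inequality gives
$$
r^{-n/q}\|\nabla^k\tilde v\|_{L^q(B_{2r}^+)}\le Cr^{2m-k}J,\qquad k\le 2m .
$$
Thus $|\cL\tilde v|_{0;0,2r}\le CJ$, and $\tilde g_j=g_j-\cB_jY$ satisfies $r^\theta[\nabla^{2m-m_j}\tilde g_j]_\theta\le CJ$. On the flat boundary $\tilde g_j=\cB_j\tilde v$, so by the trace theorem the mean of $|\tilde g_j|$ there is at most $Cr^{2m-m_j}J$. By interpolation, its tangential derivatives of order $i\le 2m-m_j$ are bounded there by $Cr^{2m-m_j-i}J$.

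Consequently $r^{-2m}\tilde v(r\,\cdot)$ solves a problem in $B_2^+$ whose coefficients satisfy \eqref{smooth} uniformly. Its $W^{2m,q}$ norm and the H\"older norms of its data are at most $CJ$. The local regularity theorem and Schauder estimate (\cite[\S7 and Appendix 5]{ADN}, \cite[Chapter 6]{Mo}) bound its $C^{2m,\theta}(B_1^+)$ norm by $CJ$. Scaling back and adding $Y$ finishes the proof.
\end{proof}

The next lemma shows that data concentrated near a boundary point have little effect away from it. In a chart, a \emph{datum} is a tuple $F=(f,g_1,\dots,g_m)$ with $f\in L^q(\R^n_+)$ and $g_j\in W^{2m-m_j,q}(\R^n_+)$. It is supported in $B_r^+$ if it vanishes for $|x|\ge r$, and
$$
\|F\|=\|f\|_{L^q}+\sum_j\|\nabla^{2m-m_j}g_j\|_{L^q}.
$$
In equalities between data, only the traces of the $g_j$ are required to agree. We put $\cA v=(\cL v,\cB_1v,\dots,\cB_mv)$, and define $\cA^0$ in the same way with the principal parts frozen at $0$.

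\begin{lemma}\label{decay}
Let $1<q<\infty$ and $v\in W^{2m,q}(\Omega)$. Suppose that $\cA v$ is a finite sum of data $F_i$ supported in $B_{r_i}^+$, $r_i\le R$, in the chart at $z$. Then
$$
\big\||x-z|^\kappa\,\bD v\big\|_{L^q(\Omega)}\le C\sum_i r_i^\kappa\|F_i\| .
$$
\end{lemma}

\begin{proof}
We claim that there are $\Lambda>1$ and $0<r_1\le R/\Lambda$ such that every datum $F$ supported in $B_r^+$, $r\le r_1$, can be written as
\begin{equation}\label{sweep}
F=\cA v_1+F',\qquad \|\nabla^{2m}v_1\|_{L^q}\le C\|F\|,\qquad \|F'\|\le\tfrac12\Lambda^{-\kappa}\|F\|,
\end{equation}
with $v_1$ and $F'$ supported in $B_{\Lambda r}^+$.

We first prove this for $\cA^0$, with $\frac14$ in place of $\frac12$. By scaling we may assume $r=1$ and $\|F\|=1$. By adding a smooth function supported in the lower half of $B_1$, extend $f$ to $\tilde f$ with $\|\tilde f\|_{L^q}\le C$ and with vanishing moments of order less than $N$. Then $U=\Gamma*\tilde f$ satisfies
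$$
\|U\|_{W^{2m,q}(B_2)}\le C,\qquad |\nabla^kU(x)|\le C|x|^{-n-1-k}\quad\text{for }|x|\ge2 .
$$
Let $\Lambda\ge16$ and $h_j=g_j-\cB_j^0(\zeta_{\Lambda/4}U)$. These functions are supported in $B_{\Lambda/4}^+$. Their norms in $W^{2m-m_j,q}$ and in $W^{1,1}$, and hence the $L^1$ norms of their traces, are bounded independently of $\Lambda$. By \eqref{kernels} and \eqref{poisson}, $V=\sum_jP_j*h_j$ satisfies $\|\nabla^{2m}V\|_{L^q}\le C$ and
$$
|\nabla^kV(x)|\le C\Lambda^{2m-n-k-\kappa}\log\Lambda\qquad\text{for }\Lambda/2\le|x|\le\Lambda .
$$
Put $v_1=\zeta_{\Lambda/4}U+\zeta_\Lambda V$. Then $\|\nabla^{2m}v_1\|_{L^q}\le C$ and $F=\cA^0v_1+F'$, where $-F'$ has the components
$$
[\cL^0,\zeta_{\Lambda/4}]U+[\cL^0,\zeta_\Lambda]V,\qquad [\cB_j^0,\zeta_\Lambda]V .
$$
Therefore $\|F'\|\le C\Lambda^{-\kappa-n/q'}\log\Lambda$, which is at most $\frac14\Lambda^{-\kappa}$ once $\Lambda$ is fixed large enough.

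To pass to $\cA$, note that \eqref{smooth} and Poincar\'e's inequality give $\|(\cA-\cA^0)v_1\|\le C(\Lambda r)^\theta\|\nabla^{2m}v_1\|_{L^q}$. So \eqref{sweep} holds if $r_1$ is small.

Now let $F$ be supported in $B_r^+$, $r\le R$, and let $k\ge0$ be the least integer with $\Lambda^kr>r_1$. Applying \eqref{sweep} $k$ times we get $F=\cA(v_1+\dots+v_k)+F^*$. Here $v_l$ is supported in $B^+_{\Lambda^lr}$, the datum $F^*$ is supported in $B_R^+$, and
$$
\|\bD v_l\|_{L^q}\le C(2\Lambda^\kappa)^{-l}\|F\|,\qquad
\|F^*\|\le\Lambda^{-k\kappa}\|F\|\le (r/r_1)^\kappa\|F\| .
$$
In particular $\sum_l\||x|^\kappa\bD v_l\|_{L^q}\le Cr^\kappa\|F\|$. We do this for each $F_i$, subtract all the resulting functions $v_l$ from $v$, and apply \eqref{adn} to the difference.
\end{proof}

We next construct the Green function of a frozen problem. Writing $\cL^0(\xi)$ and $\cB_j^0(\xi)$ for the characteristic polynomials, put
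$$
\Pi=\frac{(-1)^\kappa}{\kappa!\,\cL^0(e_n)}\sum_{j:\,\kappa_j=\kappa}\cB_j^0(e_n)P_j .
$$
In the chart at $z$, the moduli of the coefficients of this combination have sum comparable to $\beta(z)$.

\begin{lemma}\label{model}
Let $y=\delta e_n$, $\delta>0$. There is a function $G_0$ such that $G_0-\Gamma(\cdot-y)$ is smooth in $\overline{\R^n_+}$ and annihilated by $\cL^0$, and $\cB_j^0G_0=0$ on $x_n=0$. For $k\le 2m+1$,
\begin{align}
|\nabla^k(G_0-\Gamma(\cdot-y))(x)|&\le C\delta^{2m-n-k}\lambda(\delta), && |x|\le2N\delta,\label{near}\\
|\nabla^k(G_0-\delta^\kappa\Pi)(x)|&\le C(\delta/|x|)^{\kappa+1}|x|^{2m-n-k}\lambda(|x|), && |x|\ge2N\delta.\label{far}
\end{align}
The factors $\lambda$ can be dropped if $k\ge2m$.
\end{lemma}

\begin{proof}
In this proof all factors $\lambda$ are to be omitted when $k\ge 2m$. Choose $c_1,\dots,c_N$ with $\sum_lc_l(-l)^i=1$ for $0\le i<N$, and let
$$
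E(x)=\Gamma(x-\delta e_n)-\sum_{l=1}^Nc_l\,\Gamma(x+l\delta e_n).
$$
By Taylor's formula, $|\nabla^kE(x)|\le C_k\delta^N|x|^{2m-n-k-N}$ for $|x|\ge2N\delta$ and all $k$. The function $\Gamma(\delta x)-\delta^{2m-n}\Gamma(x)$ is a polynomial of degree less than $2m$, and the difference defining $E$ annihilates such polynomials. So $\delta^{n-2m}E(\delta x)$ does not depend on $\delta$. It follows that $\varphi_j=\cB_j^0E|_{x_n=0}$ satisfies
$$
|\nabla^l\varphi_j(x')|\le C_l\,\delta^N(\delta+|x'|)^{\kappa_j-N+1-n-l}.
$$

The function $\bar E(s)=\int E(x',s)\,dx'$ tends to zero as $s\to\infty$, and on $s>-\delta$ the distribution $\cL^0(e_n)\bar E^{(2m)}$ is the unit mass at $\delta$. Hence $\cL^0(e_n)\bar E(s)=(\delta-s)_+^{2m-1}/(2m-1)!$, and
\begin{equation}\label{mass}
\int\varphi_j=\cB_j^0(e_n)\bar E^{(m_j)}(0)=-\frac{(-\delta)^{\kappa_j}\,\cB_j^0(e_n)}{\kappa_j!\,\cL^0(e_n)} .
\end{equation}

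With a dyadic partition of unity write $\varphi_j=\sum_{i\ge0}\delta^Ns_i^{\kappa_j-N}\varphi_{ji}$, where $s_i=2^i\delta$, the function $\varphi_{ji}$ is supported in $|x'|\le s_i$, and $|\nabla^l\varphi_{ji}|\le C_ls_i^{1-n-l}$. Then
\begin{align*}
|\nabla^k(P_j*\varphi_{ji})(x)|&\le Cs_i^{2m-n-k-\kappa_j}\lambda(s_i), && |x|\le2Ns_i,\\
\Big|\nabla^k\Big(P_j*\varphi_{ji}-P_j\int\varphi_{ji}\Big)(x)\Big|&\le Cs_i|x|^{2m-n-k-\kappa_j-1}\lambda(|x|), && |x|\ge2s_i .
\end{align*}
The second bound follows from \eqref{kernels}. The first follows by scaling when $k\ge2m$. For $k<2m$ it then follows from Taylor's formula about $2s_ie_n$, where \eqref{kernels} applies.

Since $N>2m$, the series for $P_j*\varphi_j$ converges locally uniformly, with all its derivatives, in $\overline{\R^n_+}$. Define $G_0=E-\sum_jP_j*\varphi_j$. It satisfies the required equations, and summing the first bound gives \eqref{near}.

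For $|x|\ge2N\delta$ we use the second bound if $2s_i\le|x|$, and otherwise the first together with \eqref{kernels}. Since $N>\kappa_j+1$, this gives
$$
\Big|\nabla^k\Big(P_j*\varphi_j-P_j\int\varphi_j\Big)(x)\Big|\le C(\delta/|x|)^{\kappa_j+1}|x|^{2m-n-k}\lambda(|x|).
$$
By \eqref{mass}, the terms $-P_j\int\varphi_j$ with $\kappa_j=\kappa$ add up to $\delta^\kappa\Pi$. The other terms, and $E$, are bounded by the right side of \eqref{far}.
\end{proof}

For $y\in\Omega$ let $\Gamma_y$ be the fundamental solution of the principal part of $\cL$ frozen at $y$; it satisfies \eqref{kernels} uniformly in $y$. Let $\Phi_y$ be the vector with components $D^\gamma\Gamma_y$ for $|\gamma|=2m$ and $0$ for $|\gamma|<2m$. Away from the origin, the top order components are the inverse Fourier transforms of $\xi^\gamma/\sum_{|\alpha|=2m}a_\alpha(y)\xi^\alpha$, and these symbols are not all constant. So $\Phi_y$ is smooth, even and homogeneous of degree $-n$, and
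\begin{equation}\label{Phi}
|\Phi_y(x)-\Phi_{\bar y}(x)|\le C|y-\bar y|^\theta|x|^{-n},\qquad \max_{|x|=1}|\Phi_y(x)|\ge c .
\end{equation}
We denote by $\beta_y$ the value of $\beta$ at any boundary point nearest to $y$, and we set $\tau=\theta/2$.

\begin{theorem}\label{green}
There is a Green function $G$ such that $K(x,y)=\bD_xG(x,y)$ is measurable and
\begin{equation}\label{rep}
Tf(x)=\int_\Omega K(x,y)f(y)\,dy
\end{equation}
whenever $f\in L^s(\Omega)$, $s>1$, vanishes near $x$. With $\delta=d(y)$, $t=|x-y|$ and $\rho=\delta/(\delta+t)$, we have
\begin{gather}
|K(x,y)-\Phi_y(x-y)|\le Ct^{-n}(t/\delta)^\tau\qquad\text{if }0<t\le\delta/2,\label{K1}\\
|K(\cdot,y)|_{0;x,t/4}\le Ct^{-n}\rho^\kappa(\beta_y+\rho^\tau)\qquad\text{if }t>0,\label{K2}
\end{gather}
and, for every $r>0$,
\begin{equation}\label{K3}
\int_{\{x\in\Omega:\ r<|x-y|<2r\}}|K(x,y)|\,dx\ge\Big(\frac\delta r\Big)^\kappa\Big(c\beta_y-C\frac\delta r-Cr^\tau\Big).
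\end{equation}
\end{theorem}

\begin{proof}
We follow Levi's parametrix method. Fix $q$ by $n/q'=\tau$.

\emph{Step 1: construction.} Fix $y$, and work in the original coordinates or in a chart. Let $\cL^0$ be frozen at $y$, with fundamental solution $\Gamma$. Let $U$ be any function of class $C^{2m,\theta}$ in $\overline\Omega\setminus\{y\}$ such that $U-\Gamma(\cdot-y)$ is smooth near $y$. The function $h=\cL U$, computed pointwise away from $y$, is $O(t^{\theta-n})$, and so it lies in $L^q$. There is $v\in W^{2m,q}(\Omega)$ with
$$
\cL v=h\ \text{ in }\Omega,\qquad \cB_jv=\cB_jU\ \text{ on }\partial\Omega .
$$
Indeed, if $\chi$ is a cutoff with small support, equal to one near $y$, we can take $v=(1-\chi)U+S\big(h-\cL((1-\chi)U)\big)$. We define $G(\cdot,y)=U-v$.

Let $\phi_\eps=|B(y,\eps)|^{-1}\one_{B(y,\eps)}$ and $W_\eps=\Gamma*\phi_\eps-\Gamma(\cdot-y)$. For small $\eps$, the function $G(\cdot,y)+\chi W_\eps-S\phi_\eps$ belongs to $W^{2m,q}(\Omega)$ and satisfies the homogeneous boundary conditions. Its image under $\cL$ is
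$$
(\cL-\cL^0)(\chi W_\eps)+[\cL^0,\chi]W_\eps .
$$
This tends to zero in $L^q$. In fact $W_\eps\to0$ in $W^{2m-1,q}_{loc}$ because $n/q'<1$, and $\|t^\theta\nabla^{2m}W_\eps\|_{L^q}\le C\eps^\tau$. For the last bound, use $|\nabla^{2m}W_\eps|\le C\eps t^{-n-1}$ where $t>4\eps$, and use \eqref{kernels} and the Calder\'on--Zygmund inequality where $t\le 4\eps$.

By \eqref{adn} and Lemma \ref{schauder}, $T\phi_\eps(x)\to K(x,y)$ for every $x\ne y$. So $K$ is measurable and does not depend on the choice of $U$. By the same two results, $f\mapsto Tf(x)$ is a bounded functional on $L^s(\Omega\setminus B(x,r))$ for each $r>0$. Lebesgue's differentiation theorem identifies its density with $K(x,\cdot)$, and this proves \eqref{rep}.

\emph{Step 2: the region $t\le M_0\delta$.} Take $U(x)=\delta^{2m-n}(\zeta\Gamma_y)((x-y)/\delta)$. This function vanishes near $\partial\Omega$, and for $t\le\delta/2$ it differs from $\Gamma_y(x-y)$ by a polynomial of degree less than $2m$. Moreover $|\nabla^kU|\le Ct^{1-n}$ for $k<2m$, and $|\nabla^kU|\le Ct^{2m-n-k}$ for $k=2m,2m+1$. Hence $h$ is supported in $B(y,\delta)$ and
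$$
|h|_{0;x,t/2}\le Ct^{-n}(t/\delta)^\theta,\qquad \|h\|_{L^q}\le C\delta^{-\tau}.
$$
Now \eqref{adn} and Lemma \ref{schauder} give $|\bD v|_{0;x,t/4}\le Ct^{-n}(t/\delta)^\tau$. This proves \eqref{K1}, and it proves \eqref{K2} for $t\le M_0\delta$ with any fixed $M_0$.

\emph{Step 3: the region $t>M_0\delta$.} Take $M_0\ge8N$ so large that this region is empty unless $\delta\le R/(100N)$. We work in the chart at a boundary point $z$ nearest to $y$, so that $y=\delta e_n$, and we freeze $\cL$ at $y$. Take $U=\eta G_0$ with $\eta=\zeta_{R/4}$, and put $\omega(t)=\rho^\kappa(\beta_y+\rho)$. Since $s\lambda(s)\le Cs^\theta$ for bounded $s$, Lemma \ref{model} and \eqref{kernels} give
\begin{equation}\label{U}
|\nabla^kU|\le C\omega(t)\cdot
\begin{cases}
t^{2m-n-k}, & k=2m,\ 2m+1,\\
(t+\delta)^{2m-1-k}\,t^{\theta-n}, & k<2m .
\end{cases}
\end{equation}
With $\chi=\zeta_{\delta/2}(\cdot-y)$ we have $\cA v=(h,g_1,\dots,g_m)$, where
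$$
h=(\cL-\cL^0)U+[\cL^0,\eta]G_0,\qquad
g_j=(1-\chi)\big((\cB_j-\cB_j^0)U+[\cB_j^0,\eta]G_0\big).
$$
The principal coefficients of $\cL-\cL^0$ are $O(t^\theta)$. On the support of $1-\chi$ we have $t\ge\delta/4$, so the principal coefficients of $\cB_j-\cB_j^0$ are $O(t)$ there. The commutators are supported where $t\sim1$. Leibniz's rule therefore yields
\begin{equation}\label{errors}
|h|_{0;x,t/2}+\sum_j|g_j|_{2m-m_j;x,t/2}\le Ct^{\theta-n}\omega(t)\qquad\text{for all }x\ne y.
\end{equation}

Let $r_i=2^{i+3}\delta$, and split $\cA v=\sum_{i\ge0}F_i$ with the partition of unity $\zeta_{r_0}$, $\zeta_{r_i}-\zeta_{r_{i-1}}$. Only terms with $r_i\le R$ occur, and \eqref{errors} gives $\|F_i\|\le Cr_i^\tau\omega(r_i)$. By Lemma \ref{decay},
$$
\big\||x-z|^\kappa\bD v\big\|_{L^q}\le C\delta^\kappa\sum_{r_i\le R}r_i^\tau\Big(\beta_y+\frac\delta{r_i}\Big)\le C\delta^\kappa(\beta_y+\delta^\tau).
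$$
If $t>M_0\delta$, the distance to $z$ is comparable to $t$ on $\Omega(x,t/2)$. As $\delta\le C\rho$, Lemma \ref{schauder} and \eqref{errors} give
\begin{equation}\label{v}
|\bD v|_{0;x,t/4}\le Ct^{\tau-n}\rho^\kappa(\beta_y+\rho^\tau).
\end{equation}
Together with \eqref{U}, this completes the proof of \eqref{K2}.

\emph{Step 4: the lower bound.} By enlarging $C$ in \eqref{K3}, we may assume that $\delta/r$ and $r$ are small. Then the domain of integration contains the set $Z_r=\{x\in\R^n_+:5r/4<|x|<7r/4\}$ of the chart, and $U=G_0$ on $Z_r$. By \eqref{far} and \eqref{v},
$$
|\nabla^{2m}(G(\cdot,y)-\delta^\kappa\Pi)|\le Cr^{-n}(\delta/r)^\kappa(\delta/r+r^\tau)\qquad\text{on }Z_r .
$$
So it suffices to show that $\int_{Z_r}|\nabla^{2m}\Pi|\ge c\beta_yr^{-\kappa}$. By homogeneity and compactness, this holds provided that $P=\sum_{\kappa_j=\kappa}c_jP_j$ can satisfy $\nabla^{2m}P\equiv0$ only when all $c_j$ vanish. Such a $P$ is a polynomial. Then, for $\varphi\in C_0^\infty(\R^{n-1})$, the function $c_j\varphi=\cB_j^0(P*\varphi)|_{x_n=0}$ is a polynomial with compact support. Hence $c_j=0$.
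\end{proof}

\section{Weighted a priori estimates}

In this section we write $[w]=[w]_{p,\kappa}$ and $e(p)=\max\{1,1/(p-1)\}$, and the constants do not depend on $w$. We split $T$ into a part acting within Whitney cubes and a part controlled by the positive operator
$$
Hf(x)=\int_\Omega\frac{d(y)^\kappa\,|f(y)|}{(d(x)+|x-y|)^{n+\kappa}}\,dy .
$$
We treat $H$ as the Bergman projection is treated in \cite{PR}, using the argument of \cite{M} for sparse families of cubes. The side length of a cube $Q$ is denoted by $l(Q)$.

\begin{lemma}\label{positive}
If $w\in A_{p,\kappa}$, then $\|Hf\|_{L^p_w(\Omega)}\le C[w]^{e(p)}\|f\|_{L^p_w(\Omega)}$.
\end{lemma}

\begin{proof}
There are finitely many dyadic grids such that every ball lies in a cube of comparable size from one of them. If $x,y\in\Omega$ and $s=d(x)+|x-y|$, then $x$ and $y$ lie in a ball of radius $2s$ centered on $\partial\Omega$. So $Hf$ is bounded by a constant times a finite sum of functions
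$$
H_{\mathcal S}f=\sum_{Q\in\mathcal S}\frac{\one_Q}{\mu(Q)}\int_Q|f|\,d\mu .
$$
Here $\mathcal S$ consists of the cubes of one grid with $l(Q)\le C\diam\Omega$ which contain a ball of radius $c\,l(Q)$ centered on $\partial\Omega$. For these cubes $\mu(Q)\sim l(Q)^{n+\kappa}$, and
$$
J_Q:=w(Q)\sigma(Q)^{p-1}\mu(Q)^{-p}\le C[w].
$$
For $c_0$ small, the sets $E_Q=\{x\in Q\cap\Omega:d(x)\ge c_0l(Q)\}$ satisfy $\mu(E_Q)\ge c\mu(Q)$. They have bounded overlap, because $d\sim l(Q)$ on $E_Q$.

Let $a=w(Q)/w(E_Q)\ge1$ and $b=\sigma(Q)/\sigma(E_Q)\ge1$. H\"older's inequality gives $\mu(E_Q)^p\le w(E_Q)\sigma(E_Q)^{p-1}$, so $ab^{p-1}\le CJ_Q$. Also $a^{1/p'}b^{1/p}\le(ab^{p-1})^{e(p)-1/p}$. Hence
$$
\frac{\sigma(Q)w(Q)}{\mu(Q)}=J_Q^{1/p}a^{1/p'}b^{1/p}\sigma(E_Q)^{1/p}w(E_Q)^{1/p'}
\le C[w]^{e(p)}\sigma(E_Q)^{1/p}w(E_Q)^{1/p'}.
$$

Define $\tilde f$ by $|f|\,d\mu=\tilde f\,d\sigma$, so that $\|\tilde f\|_{L^p(\sigma)}=\|f\|_{L^p_w}$. Denote averages by $\langle\cdot\rangle$, and the dyadic maximal operators for $\sigma$ and $w$ by $\cM_\sigma$ and $\cM_w$. For $g\ge0$,
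\begin{align*}
\int_\Omega(H_{\mathcal S}f)\,g\,w&=\sum_{Q\in\mathcal S}\frac{\sigma(Q)w(Q)}{\mu(Q)}\langle\tilde f\rangle_{\sigma,Q}\langle g\rangle_{w,Q}\\
&\le C[w]^{e(p)}\|\cM_\sigma\tilde f\|_{L^p(\sigma)}\|\cM_wg\|_{L^{p'}_w}.
\end{align*}
The norms of dyadic maximal operators are bounded independently of the measure, so the lemma follows by duality.
\end{proof}

Fix a Whitney decomposition of $\Omega$ into cubes $Q$ such that the cubes $4Q\subset\Omega$ have bounded overlap and $2\diam(4Q)\le\dist(4Q,\partial\Omega)\le Cl(Q)$. Choose $0\le\chi_Q\le1$, supported in $3Q$ and equal to one on $2Q$, with $|\nabla\chi_Q|\le C/l(Q)$.

We use two known bounds in $L^p_w(\R^n)$ for $w\in A_p$. The Hardy--Littlewood maximal operator $\cM$ has norm at most $C[w]_{A_p}^{1/(p-1)}$ \cite{B}. An $L^2$ bounded operator with a standard Calder\'on--Zygmund kernel has norm at most $C[w]_{A_p}^{e(p)}$ \cite{H}.

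\begin{lemma}\label{local}
If $w\in A_{p,\kappa}$, $Q$ is a Whitney cube and $f$ is bounded, then
$$
\|T(\chi_Qf)\|_{L^p_w(Q)}\le C[w]^{e(p)}\|f\|_{L^p_w(4Q)} .
$$
\end{lemma}

\begin{proof}
Since $d\sim l(Q)$ on $4Q$, the weight satisfies the $A_p$ condition on the subcubes of $4Q$ with constant $C[w]$. Repeated reflection in the faces of $4Q$ extends it to a weight on $\R^n$ with $A_p$ constant at most $C[w]$.

Let $T_1$ be the integral operator with kernel $\chi_Q(x)(K(x,y)-\Phi_y(x-y))\chi_Q(y)$. By \eqref{K1}, $|T_1f|\le C\cM f$. Thus $T_2=\chi_QT\chi_Q-T_1$ is bounded in $L^2(\R^n)$, and its kernel is $\chi_Q(x)\Phi_y(x-y)\chi_Q(y)$. By \eqref{Phi}, and since $|x-y|\le Cl(Q)\le C$ on its support, this is a standard kernel with exponent $\theta$. All constants are independent of $Q$. It remains to apply the two bounds above to $f\one_{4Q}$.
\end{proof}

For lower bounds we use pairs of balls, as in \cite[Chapter V, \S4.6]{S} and \cite{CD}.

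\begin{lemma}\label{pairs}
There are $M\ge4$ and $0<\eps_0<1/2$ with the following property. If $B=B(x_0,r)$ and $r\le\eps_0d(x_0)$, there is a unit vector $\xi$ such that $B'=B+Mr\xi$ lies in $B(x_0,d(x_0)/2)$ and
$$
|Tf|\ge cr^{-n}\int f\qquad\text{on }B'
$$
for all $f\ge0$ in $L^s$, $s>1$, vanishing outside $B$. The same holds with $B$ and $B'$ interchanged.
\end{lemma}

\begin{proof}
By \eqref{Phi} there are $\xi$, a multi-index $\gamma$ and $\varsigma\in\mathbb C$ with $|\varsigma|=1$ such that $\varsigma\,\Phi_{x_0,\gamma}(\pm\xi)\ge c$. Suppose that one of $x,y$ lies in $B$ and the other in $B'$, and that $M\eps_0$ is small. Then \eqref{Phi} and \eqref{K1} give
$$
\operatorname{Re}\varsigma K_\gamma(x,y)\ge(Mr)^{-n}\big(c-CM^{-1}-C(M\eps_0)^\tau\big).
$$
Choose $M$ large, then $\eps_0$ small, and use \eqref{rep}.
\end{proof}

These lemmas give the sufficient condition with its sharp constant.

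\begin{theorem}\label{sufficient}
Under the hypotheses of Section 2, let $1<p<\infty$ and $w\in A_{p,\kappa}$. Then $S$ extends from bounded functions to $L^p_w(\Omega)$, the function $u=Sf$ solves \eqref{problem}, and
$$
\|u\|_{W^{2m,p}_w(\Omega)}\le C\,[w]_{p,\kappa}^{\max\{1,\frac1{p-1}\}}\|f\|_{L^p_w(\Omega)},
$$
with $C$ independent of $w$. For every problem and every $p$, the exponent cannot be lowered.
\end{theorem}

\begin{proof}
Let $f$ be bounded and let $x$ lie in a Whitney cube $Q$. For $y\notin2Q$ we have $|x-y|\ge c\,d(x)$. So \eqref{rep} and \eqref{K2} give
$$
|Tf(x)|\le|T(\chi_Qf)(x)|+CHf(x).
$$
Summing over $Q$ and using Lemmas \ref{positive} and \ref{local}, we obtain the estimate.

Bounded functions are dense in $L^p_w(\Omega)$, so $S$ extends by continuity. By truncation, the extension agrees with $S$ on $L^p_w\cap L^s$ for $s>1$. H\"older's inequality gives $L^p_w(\Omega)\subset L^1(\mu)$, and then Hardy's inequality, applied $\kappa$ times, gives $W^{2m,p}_w(\Omega)\subset W^{2m-\kappa,1}(\Omega)$. Since $m_j<2m-\kappa$, the traces of $\cB_ju$ depend continuously on $u\in W^{2m,p}_w(\Omega)$. So \eqref{problem} passes to the limit.

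For the last assertion we adapt the power weight examples of \cite{B}. Assume $0\in\Omega$. For small $\eps>0$ we exhibit a weight with $[w]^{e(p)}\le C/\eps$ for which the norm of $T$ in $L^p_w$ is at least $c/\eps$.

If $p\ge2$, take $w=|x|^{\eps-n}$, so that $[w]\le C[w]_{A_p}\le C/\eps$. Let $Y\ne0$ be a homogeneous polynomial of degree $2m$ annihilated by the principal part of $\cL$ frozen at $0$, and let $u=\zeta_{d(0)}Y\log|x|$. Then $f=\cL u$ is bounded, while $|\nabla^{2m}u|\ge c\log(1/|x|)$ near $0$. Hence $\|f\|_{L^p_w}^p\le C\eps^{-1}$ and $\|Tf\|_{L^p_w}^p\ge c\eps^{-p-1}$.

If $p<2$, take $w=|x|^{(n-\eps)(p-1)}$, so that $[w]\le C\eps^{1-p}$. Let $r_0=\eps_0d(0)$ and $f=|x|^{\eps-n}\one_{B_{r_0}}$. Then $\|f\|_{L^p_w}^p\le C\eps^{-1}$. For $B=B_r$ with $r\le r_0$, Lemma \ref{pairs} and \eqref{adn} give
$$
|T(f\one_B)|\ge c\eps^{-1}r^{\eps-n}\ \text{ on }B',\qquad
\|T(f\one_{\Omega\setminus B})\|_{L^p}\le Cr^{\eps-n+n/p}.
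$$
Thus $\int_{B'}|Tf|^pw\ge c\eps^{-p}r^\eps$ for small $\eps$. The balls $B'$ corresponding to $r=4^{-i}r_0$ are disjoint, and summing over $i$ gives $\|Tf\|_{L^p_w}^p\ge c\eps^{-p-1}$.
\end{proof}

\section{Necessary condition}

From now on the constants may depend on $w$. The first lemma extends the necessary condition of \cite{CD} to all problems \eqref{problem}, by their argument.

\begin{lemma}\label{aploc}
If $w$ is admissible and $B=B(x_0,r)$ with $r\le\eps_0d(x_0)$, then
$$
w(B)\Big(\int_Bw^{1-p'}\Big)^{p-1}\le C|B|^p .
$$
\end{lemma}

\begin{proof}
Lemma \ref{pairs} with $f=\one_{B'}$ gives $w(B)\le Cw(B')$. Applying it again, we get $w(B)(\int_Bf)^p\le C|B|^p\int_Bf^pw$ for bounded $f\ge0$. Take $f=\min\{k,w^{1-p'}\}\one_B$, for which $f^pw\le f$, and let $k\to\infty$.
\end{proof}

The next step controls the mass of $w$ near the boundary. It does not require any hypothesis on $\beta$.

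\begin{lemma}\label{doubling}
If $w$ is admissible, then $w(\Omega)<\infty$ and $w(B(x,2r))\le Cw(B(x,r))$ for all $x\in\overline\Omega$ and $r>0$.
\end{lemma}

\begin{proof}
We build a solution which is large at the boundary although its right hand side vanishes near the boundary. Work in the chart at $z_0\in\partial\Omega$, freeze all operators at $0$, and write $\cB_j^0=\sum_{k<2m}b_{jk}(D')D_n^k$ with polynomials $b_{jk}$. The $m$ equations $\sum_kb_{jk}p_k=0$ in $2m$ unknowns have a nontrivial solution in rational functions, and hence in polynomials $p_k$. Take $0\ne\varphi\in C_0^\infty(\R^{n-1})$ and choose $u_0\in C_0^\infty(\R^n)$ such that
$$
D_n^ku_0=p_k(D')\varphi\quad(k<2m),\qquad \cL^0u_0=0\qquad\text{on }x_n=0 .
$$
The last condition just prescribes $D_n^{2m}u_0$. Then $\cB_j^0u_0=0$ on $x_n=0$. Some $p_k(D')\varphi$ is nonzero and has compact support, so it is not a polynomial. Hence $\nabla^{2m}u_0$ does not vanish identically on $x_n=0$. After a tangential translation, a dilation and a normalization, $u_0$ is supported in $B_1$ and $|\nabla^{2m}u_0|\ge2$ on some ball $B_{c_1}$.

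Let $f_0=(1-\zeta_\eps(x_ne_n))\cL^0u_0$. It vanishes for $|x_n|\le\eps/2$, and $\|f_0-\cL^0u_0\|_{C^{0,\theta}}\le C\eps^{1-\theta}$. For $z$ on the flat boundary with $|z|\le r_0$, and for $r\le r_0$, put
$$
u_1(x)=r^{2m}u_0\Big(\frac{x-z}r\Big),\qquad f(x)=f_0\Big(\frac{x-z}r\Big),\qquad v=Sf-u_1 .
$$
Then $\cL v=f-\cL u_1$, and $\cB_jv=g_j:=(\cB_j^0-\cB_j)u_1$ on the boundary. These data are supported in $B(z,r)$, and
$$
|\cL v|_{0;z,2r}+\sum_j|g_j|_{2m-m_j;z,2r}\le C(\eps^{1-\theta}+r_0^\theta).
$$
By \eqref{adn} and Lemma \ref{schauder}, $|\bD v|\le C(\eps^{1-\theta}+r_0^\theta)$ on $z+B_r^+$. If $\eps$ and $r_0$ are fixed small enough, it follows that $|Tf|\ge c$ on $z+B_{c_1r}^+$.

We now apply \eqref{apriori}, and cover $\partial\Omega$ by finitely many of these neighborhoods. We obtain constants $c_2,C_2$ such that, for all $z\in\partial\Omega$ and all small $r$,
\begin{equation}\label{strip}
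w(B(z,r))\le Cw\big(\{x\in\Omega(z,C_2r):d(x)\ge c_2r\}\big).
\end{equation}
In particular $w(\Omega)<\infty$.

If $2r\le\eps_0d(x)$, the doubling inequality follows from Lemma \ref{aploc} and H\"older's inequality. Otherwise $B(x,2r)\subset B(z,Cr)$ for some $z\in\partial\Omega$. For small $r$, \eqref{strip} then bounds $w(B(x,2r))$ by the measure of a set lying within distance $Cr$ of $x$ and at distance at least $cr$ from $\partial\Omega$. Since $\Omega$ is a Lipschitz domain, this set can be covered, and connected to a ball contained in $\Omega(x,r)$, by chains of boundedly many overlapping balls of radius comparable to $r$ to which the first case applies. This proves the inequality for small $r$. For $r$ bounded below it follows from $w(\Omega)<\infty$ and compactness.
\end{proof}

We can now use the lower bound \eqref{K3}.

\begin{proposition}\label{boundary}
Let $w$ be admissible and $\beta_0>0$. There are $r_0>0$ and $C$ such that
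$$
w(B)\sigma(B)^{p-1}\le C\mu(B)^p
$$
whenever $B=B(z,r)$ with $z\in\partial\Omega$, $r\le r_0$ and $\beta\ge\beta_0$ on $\partial\Omega\cap B(z,2r)$.
\end{proposition}

\begin{proof}
Let $Z=\{x\in\Omega:(M_1-1)r<|x-z|<(2M_1+1)r\}$. Choose $M_1\ge4$ large and then $r_0$ small. Applying \eqref{K3} with radius $M_1r$ gives
\begin{equation}\label{lower}
\int_Z|K(x,y)|\,dx\ge c\,(d(y)/r)^\kappa,\qquad y\in B\cap\Omega .
\end{equation}
Let $f\ge0$ be bounded, with compact support in $\Omega$, and zero outside $B$. Put $I=r^{-n-\kappa}\int f\,d\mu$. Fix $x\in Z$ and $\gamma$, and choose $g$ with $|g|=f$ and $K_\gamma(x,y)g(y)=|K_\gamma(x,y)|f(y)$. For $0<\eps<1/2$ and $\bar x\in\Omega(x,\eps r)$, the H\"older bound contained in \eqref{K2} gives
$$
\int|K_\gamma(x,y)|f(y)\,dy\le|Tg(\bar x)|+C\eps^\theta I .
$$
We average in $\bar x$ with respect to $w$. Lemma \ref{doubling} gives $w(B)\le C_\eps w(B(x,\eps r))$, so by H\"older's inequality and \eqref{apriori},
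$$
\int|K_\gamma(x,y)|f(y)\,dy\le C_\eps w(B)^{-1/p}\|f\|_{L^p_w}+C\eps^\theta I .
$$
Now sum over $\gamma$ and average over $x\in Z$. By \eqref{lower}, the left side becomes at least $cI$. Since $I$ is finite, we may fix $\eps$ small and absorb the last term. This gives
$$
\int f\,d\mu\le Cr^{n+\kappa}w(B)^{-1/p}\|f\|_{L^p_w}.
$$
Take $f=\min\{k,(d^\kappa/w)^{p'-1}\}$ on $\{y\in B\cap\Omega:d(y)>1/k\}$ and $f=0$ elsewhere. Then $f^pw\le fd^\kappa$, and $\int f\,d\mu\to\sigma(B)$ as $k\to\infty$. Hence $\sigma(B)^{1/p'}w(B)^{1/p}\le Cr^{n+\kappa}\le C\mu(B)$.
\end{proof}

We arrive at the characterization.

\begin{theorem}\label{necessary}
Assume the hypotheses of Section 2 and let $1<p<\infty$.
\begin{enumerate}
\item If $\beta$ has no zeros, then a weight is admissible if and only if it belongs to $A_{p,\kappa}$.
\item If $\beta(z)=0$ for some $z\in\partial\Omega$, then $w=|x-z|^{\kappa p+n(p-1)}$ is admissible and does not belong to $A_{p,\kappa}$.
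\end{enumerate}
In particular, the Muckenhoupt condition $w\in A_{p,0}$ is necessary for \eqref{apriori} if and only if $\kappa=0$ and $\beta$ has no zeros.
\end{theorem}

\begin{proof}
(1) Sufficiency is Theorem \ref{sufficient}. Let $w$ be admissible and let $B=B(x,r)$ with $x\in\overline\Omega$. If $r\le\eps_0d(x)$, then $d\sim d(x)$ on $B$, and Lemma \ref{aploc} bounds the quotient in \eqref{class}. If $r>\eps_0d(x)$ and $r$ is small, then $B$ lies in a ball centered on $\partial\Omega$ with comparable radius and comparable $\mu$ measure. Proposition \ref{boundary} applies to that ball with $\beta_0=\min\beta>0$. By compactness, these two cases also show that $\sigma(\Omega)<\infty$. Together with $w(\Omega)<\infty$, this bounds the quotient for the remaining balls, on which $\mu(B)\ge c$.

(2) Put $a=\kappa+n/p'$, so that $w=|x-z|^{ap}$. The density of $\sigma$ is $(d(x)/|x-z|)^{\kappa p'}|x-z|^{-n}$, which is not integrable in an interior cone with vertex $z$. So $w\notin A_{p,\kappa}$.

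Let $\Omega_i=\{x\in\Omega:2^{-i-1}<|x-z|\le2^{-i}\}$, and let $T_{il}$ be the operator $f\mapsto\one_{\Omega_i}T(\one_{\Omega_l}f)$. Its norm in $L^p$ is always bounded by a constant. Suppose that $l\ge i+3$, $x\in\Omega_i$ and $y\in\Omega_l$. Then $|x-y|\sim2^{-i}$ and $d(y)\le2^{-l}$. Since $\beta$ is Lipschitz and $\beta(z)=0$, we have $\beta_y\le C2^{-l}\le C2^{(i-l)\tau}$. By \eqref{K2},
$$
|K(x,y)|\le C2^{in}2^{(i-l)(\kappa+\tau)},\qquad\text{and so}\qquad
\|T_{il}\|_{L^p\to L^p}\le C2^{(i-l)(a+\tau)} .
$$
Therefore the norm of $T_{il}$ in $L^p_w$ is at most $C2^{-(l-i)\tau}$ for $l\ge i+3$, and at most $C2^{-(i-l)a}$ for $l<i+3$. These bounds are summable in $l-i$. Young's inequality for sequences shows that $T$ is bounded in $L^p_w(\Omega)$.

For $\kappa=0$ the last assertion follows from (1) and (2). For $\kappa\ge1$, the weight $d^{p-1}$ belongs to $A_{p,\kappa}$ but not to $A_{p,0}$.
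\end{proof}

\begin{remark}\label{last}
The second case does occur. In the unit disc take $\cL=\Delta$ and $\cB_1u=\partial_su+b\,\partial_\nu u+u$, where $s$ is arc length and $b\ge0$ is smooth. Then $\kappa=0$ and $\beta=b$. The complementing condition holds, and the maximum principle gives uniqueness. Existence follows by the method of continuity from the case $b=0$, where $\partial_s+1$ is invertible on the circle.

If $\beta$ vanishes at some but not all boundary points, the admissible weights do not form a class $A_{p,k}$ for any real $k\ge0$. For $k\le\kappa$ the class is too small, by Theorem \ref{necessary}. For $k>\kappa$ it contains $d^{(\kappa+1)p-1}$, which is not admissible by Proposition \ref{boundary}.
\end{remark}

\end{document}
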